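# Where the infection concentrates: the limit measure of a diffusive SIS model with slowly moving infected individuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the SIS model with incidence $\beta S^qI$, the infected population concentrates on the highest-risk set as its diffusivity tends to zero. We determine how the mass is distributed on that set, and find the rates and profiles. For nondegenerate interior highest-risk points, the weights obey three different laws in dimensions $1$, $2$ and $\ge3$. We also treat submanifolds, boundary minima, degenerate minima and plateaus. This answers questions of Peng–Wang–Zhang–Zhou and of Peng–Salako–Wu. Without structural assumptions the limit can fail to exist, even for smooth coefficients.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $\beta,\gamma>0$ be Hölder continuous on $\bar\Omega$, and fix $q,d_S,N>0$. We study arbitrary positive solutions (endemic equilibria) of
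$$
\begin{cases}
d_S\Delta S-\beta S^qI+\gamma I=0,\qquad \varepsilon\Delta I+\beta S^qI-\gamma I=0&\text{in }\Omega,\\
\partial_\nu S=\partial_\nu I=0\ \text{ on }\partial\Omega,\qquad \int_\Omega(S+I)=N,
\end{cases}
$$
as $\varepsilon=d_I\to0$. Put
$$
r=\gamma/\beta,\quad \rho=r^{1/q},\quad \rho_0=\min\rho,\quad \Omega_*=\{x\in\bar\Omega:\rho(x)=\rho_0\},\quad M=N-|\Omega|\rho_0 .
$$
We assume $M>0$ throughout. To my knowledge, the best previous result is the following.

**Theorem (Peng–Salako–Wu [1, Theorem 2.1(i)]).** *Positive solutions exist for small $\varepsilon$. They satisfy $S\to\rho_0$ uniformly, $\int I\to M$, and $I\to0$ locally uniformly off $\Omega_*$. If $\Omega_*=\{x_1,\dots,x_m\}$, then along a subsequence $I\rightharpoonup\sum c_j\delta_{x_j}$ for some $c_j\ge0$ with $\sum c_j=M$.*

The case $q=1$ is due to Castellano–Salako [2] and, for $n=1$, to Peng–Wang–Zhang–Zhou [3]. If $q=1$ and $\Omega_*$ has interior, [1, Proposition 2.1] gives weak $H^1$ convergence along subsequences; the case $n=1$ is treated in [3]. These papers leave three questions open.

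1. What are the $c_j$, and are they all positive? ([3], remarks after Theorem 2.1.)
2. Can the infection concentrate on a submanifold? ([1], Section 6.2.)
3. If $\Omega_*$ contains several intervals, are they all infected in the limit? ([3], same remarks.)

We answer all three.

## 2. Results

Set
$$V=d_S(\rho-\rho_0),\qquad \kappa=d_S\rho_0^{1-q}/q,\qquad b=\beta/\kappa\ \text{ on }\Omega_*.$$
The function $d_SS+\varepsilon I$ is harmonic with zero Neumann data, hence constant. We can therefore define a constant $\lambda_\varepsilon$ by
$$d_S(S-\rho_0)=\varepsilon(\lambda_\varepsilon-I).\tag{1}$$
On a submanifold, $dy$ denotes the volume measure, which is counting measure in dimension $0$.

### 2.1. The weights

**Theorem 1.** *Let $\beta,\gamma$ be smooth and $\Omega_*=\{x_1,\dots,x_m\}\subset\Omega$, with each $H_j=D^2r(x_j)$ positive definite. Then the whole family $I$ converges weak-$*$ to $\sum c_j\delta_{x_j}$, where $\sum c_j=M$ and the weights are as follows.*

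* *If $n=1$, then $c_j=0$ unless $x_j$ minimizes $r''/\beta$ on $\Omega_*$. Among the minimizers, $c_j$ is proportional to $\beta(x_j)^{-1/2}$.*
* *If $n=2$, then $c_j=\int_{\mathbb R^2}U_j$, where $U_j$ is the largest solution with values in $[0,\mu_*]$ of*
$$-\Delta U=b(x_j)\big(\mu_*-\tfrac\kappa2\langle H_jz,z\rangle-U\big)U\quad\text{in }\mathbb R^2,$$
*and $\mu_*$ is uniquely determined by $\sum c_j=M$. Moreover, $c_j>0$ if and only if*
$$\mu_*>e_j:=\kappa\operatorname{tr}(H_j^{1/2})/\sqrt{2\beta(x_j)}.$$
*As $M$ increases from $0$ to $\infty$, $\mu_*$ increases from $\min e_j$ to $\infty$.*
* *If $n\ge3$, then every $c_j$ is positive and proportional to $(\det H_j)^{-1/2}$.*

This is a special case of Theorems 2 and 3.

### 2.2. The general theorem

Let $\Gamma$ be a component of $\Omega_*$ that is a smooth compact submanifold without boundary, of positive codimension, contained either in $\Omega$ or in $\partial\Omega$. Points are allowed. Let $Z_y\subset\mathbb R^n$ be its normal space at $y$. For small $z\in Z_y$ define $\Phi(y,z)$ as follows.

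* If $\Gamma\subset\Omega$, put $\Phi(y,z)=y+z$ and $\iota_\Gamma=1$.
* If $\Gamma\subset\partial\Omega$, write $z=z_T-s\nu(y)$ with $z_T$ tangent to $\partial\Omega$. Put $X=\exp_y^{\partial\Omega}z_T$, $\Phi(y,z)=X-|s|\nu(X)$ and $\iota_\Gamma=\frac12$. Composition with $\Phi$ is then even reflection across the boundary.

Call $\Gamma$ a *regular well* if there are a smooth orthogonal splitting $Z_y=Z_y^1\oplus\dots\oplus Z_y^l$ into nonzero subspaces, and exponents $0<\alpha_1<\dots<\alpha_l$, such that, with $D_tz=\sum_it^{1/\alpha_i}z^i$,
$$t^{-1}V(\Phi(y,D_tz))\to W(y,z)\quad(t\downarrow0),\qquad W(y,z)>0\ \text{ for }z\ne0.\tag{2}$$
The convergence is required to be uniform for $y\in\Gamma$ and bounded $z$. For boundary wells, $\nu(y)$ must lie in one of the summands.

The function $W$ is continuous, and $W(y,D_tz)=tW(y,z)$. Define
$$
a=\sum_i\frac{\dim Z_y^i}{\alpha_i},\qquad \sigma=\frac2{\alpha_1},\qquad
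e(y)=\inf_{0\neq\varphi\in C_c^\infty(Z_y)}\frac{\int\big(b(y)^{-1}|\nabla_{z^1}\varphi|^2+W(y,z)\varphi^2\big)dz}{\int\varphi^2dz}.
$$
By homogeneity, $W\ge c|z^1|^{\alpha_1}$, and in a local frame $W(y,\cdot)/W(y_0,\cdot)\to1$ uniformly as $y\to y_0$. Hence $e$ is positive and continuous.

**Hypothesis (H).** *$\Omega_*$ is a finite union of regular wells.*

Under (H), put
$$\theta=\min_{\text{wells}}\max\{a,\sigma\},\qquad \tau=\varepsilon^{1/(1+\theta)}.$$
Let $\Sigma$ be the union of the wells with $\sigma\le a=\theta$, and $\Sigma'$ the union of those with $a<\sigma=\theta$.

For $\mu\ge0$, define a profile $U_\mu(y,z)$ on each well.

* If $\sigma<\theta$, let $U_\mu=(\mu-W)_+$.
* If $\sigma=\theta$, let $U_\mu$ be the largest solution with values in $[0,\mu]$ of $-\Delta_{z^1}U=b(y)(\mu-W-U)U$ on $Z_y^1$. Here $y,z^2,\dots,z^l$ are parameters.
* If $\sigma>\theta$, let $U_\mu=0$.

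Finally, set
$$G_\mu(y)=\iota_\Gamma\int_{Z_y}U_\mu\,dz,\qquad F(\mu)=\int_\Sigma G_\mu\,dy,$$
$$e_*=\min_{\Sigma'}e\quad(\min\emptyset=\infty),\qquad E=\{y\in\Sigma':e(y)=e_*\},$$
$$\mu_*=\sup\{\mu\ge0:\ \mu\le e_*,\ F(\mu)\le M\},\qquad M'=M-F(\mu_*).$$

**Theorem 2.** *Assume (H). Then $0<\mu_*<\infty$, and the following hold as $\varepsilon\to0$.*

(a) *$\tau^\theta\lambda_\varepsilon\to\mu_*$ and $\|S-\rho_0\|_\infty\sim\mu_*\tau/d_S$. On every well,*
$$\tau^\theta I(\Phi(y,D_\tau z))\to U_{\mu_*}(y,z)$$
*uniformly for $y\in\Gamma$ and bounded $z$. Also $\tau^\theta\|I\|_\infty\to\sup U_{\mu_*}$, the supremum being over all wells.*

(b) *Every weak-$*$ cluster point of $I\,dx$ equals $G_{\mu_*}\,dy|_\Sigma+\mathfrak m$, where $\mathfrak m\ge0$ has mass $M'$ and is supported in $E$. In particular, the whole family converges if $M'=0$ (for instance if $\Sigma'=\emptyset$) or if $E$ is a single point.*

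For nondegenerate hypersurfaces, $\mathfrak m$ is determined at the next order.

**Theorem 3.** *Assume (H). Suppose $\Sigma'\neq\emptyset$ consists of hypersurfaces in $\Omega$ with unit normal $\mathbf n$, that $\beta,\gamma$ are smooth near $\Sigma'$, and that $H=\partial_{\mathbf n}^2r>0$ on $\Sigma'$. Then $e=\kappa\sqrt{H/(2\beta)}$ on $\Sigma'$. Put $\omega=be=\sqrt{\beta H/2}$, and define $\hat\mu_\varepsilon\ge e_*$ by*
$$\varepsilon^{-1/4}\int_{\Sigma'}\sqrt{3\pi/\omega}\,(\hat\mu_\varepsilon-e)_+\,dy=M'.$$
*For small fixed $t_0>0$,*
$$\int_{\Sigma'}\int_{-t_0}^{t_0}\Big|I(y+t\mathbf n)-\sqrt{\frac3{2\varepsilon}}\,(\hat\mu_\varepsilon-e(y))_+\exp\Big(-\frac{\omega(y)t^2}{2\sqrt\varepsilon}\Big)\Big|\,dt\,dy\to0.\tag{3}$$
*Consequently the whole family $I\,dx$ converges in each of the following cases.*

(i) *If $E$ has positive measure in $\Sigma'$, which always holds for $n=1$, then $\mathfrak m$ is proportional to $\beta^{-1/2}dy|_E$.*

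(ii) *If $E$ is a finite disjoint union of closed submanifolds of positive codimension in $\Sigma'$, along which the normal Hessian $\nabla_\perp^2e$ is positive definite, then $\mathfrak m$ is carried by the components of largest dimension. Its density there is proportional to $(\beta\det\nabla_\perp^2e)^{-1/2}$.*

### 2.3. Consequences, and proof of Theorem 1

**Submanifolds.** Let $\beta,\gamma$ be smooth. Suppose $\Omega_*\subset\Omega$ is a finite disjoint union of closed submanifolds, along which the normal Hessian $H(y)$ of $r$ is positive definite. A component of codimension $k$ is then a regular well with
$$W=\tfrac\kappa2\langle Hz,z\rangle,\qquad a=k/2,\qquad \sigma=1,\qquad e=\kappa\operatorname{tr}(H^{1/2})/\sqrt{2\beta}.$$
The last formula is the ground state energy of a harmonic oscillator. Now let $k$ be the smallest codimension that occurs.

* If $k\ge3$, then $\theta=k/2$, $\Sigma'=\emptyset$, and $G_\mu=C\mu^{1+k/2}(\det H)^{-1/2}$. The infection spreads over all components of codimension $k$, with density proportional to $(\det H)^{-1/2}$. Also $\|I\|_\infty\sim\mu_*\varepsilon^{-k/(k+2)}$.
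* If $k\le2$, then $\theta=1$, $\Sigma$ consists of the components of codimension two, and $\Sigma'$ consists of the hypersurfaces. On $\Sigma$ the limit density is positive exactly where $e<\mu_*$, by (9) below. Hypersurfaces carry mass only where $H/\beta$ is minimal. Thus a whole hypersurface of highest risk can produce a single Dirac mass.

This answers Question 2. Taking all components to be points gives Theorem 1, using Theorem 3(i) when $n=1$. For the last assertion in the case $n=2$, note that $F$ does not depend on $M$ and that $F(\mu_*)=M$. By Section 4, $F$ is finite, vanishes on $[0,\min e_j]$, and is strictly increasing afterwards. ∎

**Boundary points.** Let $r$ be smooth, and consider a boundary minimum at which $\partial_\nu r<0$ and the Hessian $H^\partial$ of $r|_{\partial\Omega}$ is positive definite. It is a regular well with
$$W=\kappa\big(|\partial_\nu r||s|+\tfrac12\langle H^\partial z_T,z_T\rangle\big),\qquad a=\tfrac{n+1}2,\qquad\sigma=2.$$
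If $\Omega_*$ consists of such points, the critical dimension is therefore three. For $n\ge4$ the weights are proportional to $|\partial_\nu r|^{-1}(\det H^\partial)^{-1/2}$. For $n\le2$ only minimizers of $|\partial_\nu r|^2/\beta$ carry mass. If $\Omega_*$ also contains a nondegenerate interior minimum, these boundary points carry no mass.

### 2.4. Plateaus and nonconvergence

Let $\mathcal X=\{\varphi\in H^1(\Omega):\varphi=0\text{ a.e. off }\Omega_*\}$.

**Theorem 4.** *Suppose $\mathcal X\ne\{0\}$, as holds if $\Omega_*$ has interior. There is exactly one pair $(\hat\lambda,\hat I)\in\mathbb R\times(\mathcal X\cap L^\infty)$ with $\hat I\ge0$ and $\int\hat I=M$ such that*
$$Q(\varphi):=\int\big(|\nabla\varphi|^2+b(\hat I-\hat\lambda)\varphi^2\big)\ge0=Q(\hat I)\qquad\text{for all }\varphi\in \mathcal X.$$
*Moreover $\lambda_\varepsilon\to\hat\lambda$, and the whole family $I$ converges to $\hat I$ strongly in $H^1(\Omega)$.*

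*Suppose further that, up to a null set, $\Omega_*$ is a finite union of smooth domains $O_j\Subset\Omega$ with disjoint closures. Let $\Lambda_j$ be the first Dirichlet eigenvalue of $-\Delta\varphi=\Lambda b\varphi$ in $O_j$. Then $\hat I>0$ in $O_j$ if and only if $\hat\lambda>\Lambda_j$. For small $M$ exactly the domains with minimal $\Lambda_j$ are infected, and for large $M$ all of them are.*

**Theorem 5.** *Given distinct $x_0,x_1\in\Omega$, there are $\beta,\gamma\in C^\infty(\bar\Omega)$ with $\Omega_*=\{x_0,x_1\}$ and $M>0$ such that both $M\delta_{x_0}$ and $M\delta_{x_1}$ are cluster points of $I$.*

So the subsequence in [1] cannot be removed without some hypothesis such as (H). Under (H), one point is left undetermined: how $M'$ is divided within $E$, when $E$ has several points and Theorem 3(i)–(ii) do not apply.

**Credit for methods.** Selection by harmonic ground state energies and Agmon-type estimates come from semiclassical analysis [4, 5]. Lorenzi and Pouchol [6] used that selection rule in a model with nonlocal competition. Here the competition is local, and it changes the answer. The profile $(\mu-W)_+$ is the analogue of the Thomas–Fermi approximation [7]. Lemma 6 is a Liouville theorem of the kind proved in [8, 9].

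## 3. Reduction to a scalar equation

The maximum principle gives $\rho_0\le S\le\max\rho$, so $0<I\le\lambda_\varepsilon$ by (1). Put
$$b_\varepsilon=\frac{q\beta}{d_S}\int_0^1\big(\rho+t(S-\rho)\big)^{q-1}dt .$$
This function lies between two positive constants independent of $\varepsilon$. By (1),
$$-\Delta I=b_\varepsilon(\lambda_\varepsilon-V/\varepsilon-I)I,\qquad\partial_\nu I=0.\tag{4}$$
Testing (4) with $\varphi^2/I$ gives Picone's inequality
$$\int\big(|\nabla\varphi|^2+b_\varepsilon(V/\varepsilon-\lambda_\varepsilon+I)\varphi^2\big)\ge0\qquad(\varphi\in H^1(\Omega)).\tag{5}$$
Integrating (4) gives
$$\int VI\le C\varepsilon\lambda_\varepsilon.\tag{6}$$

Take in (5) a fixed smooth $\varphi\neq0$ supported in $\{V<\eta\}$. This gives $\varepsilon\lambda_\varepsilon\le\eta+O(\varepsilon)$, so $\varepsilon\lambda_\varepsilon\to0$. In particular we recover $S\to\rho_0$ and $\int I\to M$.

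Extend $b$ to $\bar\Omega$ by the formula for $b_\varepsilon$ with $S$ replaced by $\rho_0$. Then $\|b_\varepsilon-b\|_\infty\le C\varepsilon\lambda_\varepsilon$.

## 4. Proof of Theorem 2

**Lemma 6.** *Write $\xi=(\xi',\xi'')\in\mathbb R^m\times\mathbb R^{n-m}$. Let $b>0$ and $\mu\ge0$ be constants. Let $P=P(\xi')\ge0$ be continuous, and either constant or tending to $\infty$ as $|\xi'|\to\infty$. Let $\Lambda$ be the bottom of the spectrum of $-b^{-1}\Delta+P$ on $\mathbb R^m$. Then*
$$-\Delta v=b(\mu-P-v)v\ \text{ in }\mathbb R^n,\qquad0\le v\le\mu,\tag{7}$$
*has a largest solution $U$. It depends only on $\xi'$ and is nondecreasing in $\mu$. It is positive if $\mu>\Lambda$ and zero otherwise. It is the only solution of (7) satisfying*
$$\int\big(|\nabla\varphi|^2+b(P-\mu+v)\varphi^2\big)\ge0\qquad(\varphi\in C_c^\infty(\mathbb R^n)).\tag{8}$$

*Proof.* Monotone iteration from the supersolution $\mu$ on expanding balls gives a solution $U$ above every subsolution with values in $[0,\mu]$. Hence $U$ is monotone in $\mu$ and invariant under the translations that preserve $P$.

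For constant $P$ this gives $U=(\mu-P)_+$. Otherwise $U(\xi')$ decays exponentially by the maximum principle, and testing its equation on $\mathbb R^m$ gives $(\mu-\Lambda)\int U^2\ge\int U^3$. In both cases $U=0$ when $\mu\le\Lambda$, and then (8) holds.

Let $\mu>\Lambda$. A small multiple of the principal Dirichlet eigenfunction of $-b^{-1}\Delta+P$ on a large ball is a subsolution. So $U>0$, and $U$ satisfies (8) by Picone's inequality.

Conversely, let $v$ satisfy (7) and (8). Choose $\mathcal C=\{|\xi'|\le R\}$ with $P\ge\mu+1$ outside $\mathcal C$; for constant $P$ take $\mathcal C=\mathbb R^n$. Fix $\varphi$ with $\int(|\nabla\varphi|^2+b(P-\mu)\varphi^2)<0$. Apply (8) to all translates of $\varphi$ that preserve $P$. Harnack's inequality then gives $\inf_{\mathcal C}v>0$.

Let $t=\sup_{\mathcal C}U/v\in[1,\infty)$. The bounded function $w=tv-U$ satisfies
$$-\Delta w+b(P-\mu+tv+U)w=bt(t-1)v^2 .$$
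It is nonnegative on $\mathcal C$, and hence everywhere by the maximum principle outside $\mathcal C$.

Suppose $t>1$. Take $\xi_i\in\mathcal C$ with $w(\xi_i)\to0$, move these points into a bounded set by translations preserving $P$, and pass to a limit. The limit of $w$ is nonnegative and vanishes at a point, while the limiting right side is nonnegative and nonzero. This contradicts the strong maximum principle. So $t=1$, whence $v\ge U$ and $v=U$. ∎

Conditions (7) and (8) pass to locally uniform limits. By uniqueness and elliptic compactness, $U_\mu(y,z)$ is therefore continuous. The number $e(y)$ is the infimum over $z^2,\dots,z^l$ of the numbers $\Lambda$ for $P=W(y,\cdot,z^2,\dots,z^l)$. Hence
$$\text{if }\sigma=\theta:\qquad U_\mu(y,\cdot)\not\equiv0\iff\mu>e(y).\tag{9}$$
Also $U_\mu$ vanishes for large $|(z^2,\dots,z^l)|$ and decays exponentially in $z^1$, so $F$ is finite. A positive function cannot solve (7) for two values of $\mu$. Thus $F$ is nondecreasing, and strictly increasing where it is positive.

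Now put $u=\tau^\theta I$ and $\mu_\varepsilon=\tau^\theta\lambda_\varepsilon$. Since $\varepsilon=\tau^{1+\theta}$, (4) and (6) become
$$-\tau^\theta\Delta u=b_\varepsilon(\mu_\varepsilon-V/\tau-u)u,\qquad0<u\le\mu_\varepsilon,\qquad\int_{\{V>K\tau\}}I\le\frac{C\mu_\varepsilon}K.\tag{10}$$

Near a point $y_0$ of a well we use the coordinates $(y,z)$ given by $\Phi$, with an orthonormal frame adapted to the splitting. For a boundary well the frame includes $\nu$, and the pulled-back metric has the form $ds^2+g_{|s|}$. This metric is Lipschitz, and by the Neumann condition $u\circ\Phi$ solves the equation weakly across $s=0$. Thus in all cases we have an interior equation for a Lipschitz metric, which we may take to be Euclidean at $(y_0,0)$. The volume element is $(1+O(|z|))\,dy\,dz$.

**Step 1: $\mu_\varepsilon$ is bounded.** On a well with $\max\{a,\sigma\}=\theta$, use $\varphi(\Phi(y,z))=(1-|D_\tau^{-1}z|)_+$ in (5). We have $\int\varphi^2\asymp\tau^a$ and $|\nabla\varphi|^2\le C\tau^{-\sigma}$. Also $V\le C\tau$ on the support of $\varphi$, and $\int u\le N\tau^\theta$. Therefore
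$$\mu_\varepsilon\le C(\tau^{\theta-\sigma}+1+\tau^{\theta-a})\le C.$$
Pass to any subsequence along which $\mu_\varepsilon\to\mu$ and $I\,dx$ converges weak-$*$.

**Step 2: the profile when $\sigma\le\theta$.** Let $(y_\varepsilon,z_\varepsilon)\to(y_0,z_0)$. For $\xi=(\xi^0,\tilde\xi)$, with $\tilde\xi=(\xi^1,\dots,\xi^l)$, set
$$v_\varepsilon(\xi)=u\big(\Phi(y_\varepsilon+\tau^{\theta/2}\xi^0,\ D_\tau z_\varepsilon+\tau^{\theta/2}\tilde\xi)\big).$$
We have $D_\tau^{-1}(\tau^{\theta/2}\tilde\xi)=\sum_i\tau^{\theta/2-1/\alpha_i}\xi^i$. By (2), the rescaled potential $V/\tau$ converges locally uniformly to
$$P=W(y_0,z_0)\ \text{ if }\sigma<\theta,\qquad P=W(y_0,z_0+\xi^1)\ \text{ if }\sigma=\theta.$$
By elliptic estimates, $v_\varepsilon$ is precompact in $C^1_{\rm loc}$. Every limit solves (7) with $b=b(y_0)$. It also satisfies (8), since each positive function $v_\varepsilon$ satisfies the Picone inequality of its own equation. Lemma 6 gives $v_\varepsilon(0)\to U_\mu(y_0,z_0)$. The sequence $(y_\varepsilon,z_\varepsilon)$ was arbitrary, so
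$$u(\Phi(y,D_\tau z))\to U_\mu(y,z)\quad\text{uniformly for }y\in\Gamma\text{ and bounded }z.\tag{11}$$

**Step 3: if $\sigma>\theta$, or if $\sigma=\theta$ and $e(y_0)>\mu$, then $I\to0$ uniformly near $y_0$.** Fix $\eta>0$. On a small fixed neighbourhood $O$ of $(y_0,0)$, (2) and homogeneity give $V\ge(1-\eta)W(y_0,z)$. For small $\varepsilon$, the metric and $b_\varepsilon$ are within factors $1\pm\eta$ of the Euclidean metric and of $b(y_0)$ on $O$.

On each fibre substitute $z=D_t\zeta$ with $t^{1+\sigma}=\tau^{1+\theta}$, and use the definition of $e(y_0)$. For $\varphi\in H_0^1(O)$ this gives
$$\int\big(\tau^\theta|\nabla\varphi|^2+b_\varepsilon\tau^{-1}V\varphi^2\big)\ge(1-C\eta)\,e(y_0)\,\tau^{\frac{\theta-\sigma}{1+\sigma}}\int b_\varepsilon\varphi^2 .$$
For small $\eta$ and $\varepsilon$, the coefficient on the right exceeds $\mu_\varepsilon$ by a fixed positive amount. Testing (10) with $\chi^2u$, where $\chi\in C_c^\infty(O)$, gives
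$$\int\big(\tau^\theta|\nabla(\chi u)|^2+b_\varepsilon(V/\tau-\mu_\varepsilon+u)\chi^2u^2\big)=\tau^\theta\int|\nabla\chi|^2u^2 .$$
Hence $\int\chi^2u^2\le C\tau^\theta\int|\nabla\chi|^2u^2$. Iterating with nested cutoffs, we get $\|u\|_{L^2(O')}=O(\tau^j)$ for every $j$ and every $O'\Subset O$.

Since $-\Delta u\le C\tau^{-\theta}u$, the local maximum estimate on balls of radius $\tau^{\theta/2}$ gives the same decay in $L^\infty_{\rm loc}(O)$. This proves the claim. It also proves (11) when $\sigma>\theta$.

**Step 4: counting the mass.** By (2), for small $\varepsilon$ the set $\{V\le K\tau\}$ lies in the union of the tubes $T_R=\{\Phi(y,D_\tau z):y\in\Gamma,\ |z|\le R\}$, with $R=R(K)$. By (10), the mass of $I$ outside these tubes is at most $C/K$. For $\zeta\in C(\bar\Omega)$, (11) gives
$$\int_{T_R}\zeta I=\iota_\Gamma\,\tau^{a-\theta}\Big(\int_\Gamma\zeta(y)\int_{|z|\le R}U_\mu\,dz\,dy+o(1)\Big).\tag{12}$$
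Let $\varepsilon\to0$ and then $K,R\to\infty$. There are three cases.

* Wells with $a>\theta$ receive no mass, by (12). Wells with $\sigma>\theta$ receive none, by Step 3.
* On $\Sigma$, the limit measure is $G_\mu\,dy$.
* On $\Sigma'$ we have $\tau^{a-\theta}\to\infty$, so (12) forces $U_\mu\equiv0$. By (9), $\mu\le e_*$. By Step 3, the limit measure $\mathfrak m$ on $\Sigma'$ is supported in $\{e\le\mu\}$.

Thus $F(\mu)+\mathfrak m(\Sigma')=M$.

If $\mu<e_*$, then $\mathfrak m=0$ and $F(\mu)=M$, and strict monotonicity gives $\mu=\mu_*$. If $\mu=e_*$, then $F(e_*)\le M$, and again $\mu=\mu_*$. In both cases $0<\mu_*<\infty$. The subsequence was arbitrary, so $\mu_\varepsilon\to\mu_*$. This proves (b) and the convergence of the profiles.

At a maximum point of $u$ we have $V\le\mu_\varepsilon\tau$, so (11) gives $\|u\|_\infty\to\sup U_{\mu_*}$. Finally, (1) gives $d_S\|S-\rho_0\|_\infty=\tau\mu_\varepsilon-\varepsilon\min I$, and $\min I\le N/|\Omega|$. This completes (a). ∎

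## 5. Proof of Theorem 3

Here $\theta=1$. Put $h=\varepsilon^{1/4}$, so that $u=h^2I$ solves $\mathcal L[u]=0$, where
$$\mathcal L[v]=-h^2\Delta v+b_\varepsilon(V/h^2-\mu_\varepsilon+v)v,\qquad b_\varepsilon=b+O(h^2).$$
Use coordinates $x=y+hs\,\mathbf n(y)$ on $T=\{y\in\Sigma',\ |s|<L\}$, with $L=|\log h|$. We write $\iint$ for $\int_T dy\,ds$, and $\tilde O(X)$ for a quantity bounded on $T$ by $CL^CX$. Put
$$f=\mu_\varepsilon-e(y),\qquad\phi=\exp(-\omega(y)s^2/2),\qquad c_0=\frac{\int_{\mathbb R}\phi^3ds}{\int_{\mathbb R}\phi^2ds}=\sqrt{\frac23},\qquad u_0=\frac{f_+\phi}{c_0}.$$
Since $dx=h(1+\tilde O(h))\,dy\,ds$, we have $\iint u\le Ch$. The main task is to show
$$\iint|u-u_0|=o(h).\tag{13}$$

We use two facts about $E$. First, since $\mu_\varepsilon\to\mu_*\le e_*$, the set $\{f>0\}$ eventually lies in any given neighbourhood of $E$. Second, since $\nabla e=0$ on $E$, we have $\nabla^2e=0$ almost everywhere on $E$. When $n=1$, all tangential derivatives below are zero.

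**Step 1: an approximate ground state.** Let $\Delta_t$ be the Laplacian of the parallel hypersurface at distance $t$. Taylor expansion gives smooth functions $k_0,k_1,k_3$ of $y$ such that
$$h^2\Delta=\partial_s^2+\big(hk_0+\tilde O(h^2)\big)\partial_s+h^2\Delta_{hs},$$
$$b_\varepsilon(V/h^2-e)=\omega^2s^2-\omega+h(k_1s+k_3s^3)+\tilde O(h^2).$$
Define $p_1,p_3$ by $6\omega p_3+k_3=0$ and $2\omega p_1-6p_3+k_0\omega+k_1=0$. Set
$$\psi=\phi\exp\big(h(p_1s+p_3s^3)\big)=\phi\,(1+\tilde O(h)).$$
This choice cancels the terms of order $h$, so
$$-h^2\Delta\psi+b_\varepsilon(V/h^2-e)\psi=\tilde O(h^2)\psi.\tag{14}$$
From now on $b$ means $b(y)$.

**Step 2: an integral lower bound.** Fix $\eta>0$ and let $\chi=\min\{1,f_+/(\eta h)\}$. Then
$$\int_{\Sigma'}|\nabla\chi|^2=\frac1{\eta h}\int\nabla\chi\cdot\nabla f=\frac1{\eta h}\int\chi\,\Delta_{\Sigma'}e\le\frac1{\eta h}\int_{\{f>0\}}|\Delta_{\Sigma'}e|=o(1/h),$$
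by the two facts about $E$. Let $w=\chi(y)\min\{1,(L-|s|)_+\}$, and use $\varphi=\psi w$ in (5). Integration by parts and (14) give
$$0\le\int_T\psi^2\Big(h^2|\nabla w|^2+\big(b_\varepsilon(u-f)+\tilde O(h^2)\big)w^2\Big)dx .$$
The cutoff in $s$ contributes $O(\exp(-cL^2))$. Also $f\chi^2\ge0$ and $f\chi^2\ge f_+-\eta h$. Hence
$$(1-o(1))\iint bf_+\phi^2\le(1+o(1))\iint bu\phi^2+C\eta h+o(h).$$
Since $\iint u\le Ch$ and $\eta$ is arbitrary, we obtain
$$\int_{\Sigma'}f_+\le Ch,\qquad\iint b(u-u_0)\phi^2\ge-o(h).\tag{15}$$
The functions $f$ are uniformly bounded and uniformly Lipschitz on an $(n-1)$-dimensional manifold. So the first estimate also gives $\max f_+\le Ch^{1/n}$.

**Step 3: a slowly varying majorant of $f_+$.** Fix a small $\eta>0$ and put $R=\eta^{-2}\sqrt h$. In Steps 3–5, the constants $c,C,C_0$ are independent of $\eta$, while the $o$ and $\tilde O$ terms may depend on it. Define
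$$\mathcal Kv(y)=\frac{\int_{\Sigma'}k(y,y')v(y')\,dy'}{\int_{\Sigma'}k(y,y')\,dy'},\qquad k(y,y')=\exp\Big(-\sqrt{1+|y-y'|^2/R^2}\Big).$$
For $n=1$, take $\mathcal K$ to be the identity. For $v\ge0$ and $j=1,2$,
$$|\nabla^j\mathcal Kv|\le CR^{-j}\mathcal Kv,\qquad\int\mathcal Kv=(1+o(1))\int v,\qquad|\mathcal Ke-e|\le C_0R^2|\nabla^2e|+o(R^2).$$

The first estimate follows from $|\nabla_y^jk|\le CR^{-j}k$. The second follows from the symmetry of $k$, because $R^{1-n}\int k\,dy'$ converges uniformly to a positive constant. For the third, write $\Sigma'$ near $y$ as a graph over its tangent plane, with coordinate $x'$. There $k\,dy'$ equals an even kernel times $(1+O(|x'|^2+|x'|^3/R))\,dx'$. So the linear Taylor term of $e$ contributes $O(R^3)$, as does the cubic remainder.

The function $|\nabla^2e|\mathbf 1_E$ is upper semicontinuous and vanishes almost everywhere. We can therefore fix a smooth $g$ on $\Sigma'$, independent of $h$, with
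$$g\ge\eta,\qquad g>C_0\eta^{-4}|\nabla^2e|\ \text{ on }E,\qquad\int g\le C\eta.$$
Put $A=\mathcal Kf_++hg$. On $\{f>0\}$ we have $f=\mathcal Kf+(\mathcal Ke-e)\le A$ for small $h$. Thus, for small $h$,
$$A\ge f_+,\qquad\eta h\le A=\tilde O(h^{1/n}),\qquad|\nabla^jA|\le CR^{-j}A,\qquad\int(A-f_+)\le C\eta h.\tag{16}$$

**Step 4: a supersolution.** Define $\Xi$ by $\Xi(0)=0$ and
$$\Xi'(t)=\exp(t^2)\int_0^t\big(\exp(-x^2/2)-c_0\big)\exp(-x^2)\,dx.$$
The integral over $(0,\infty)$ vanishes by the choice of $c_0$, so $\Xi'$ is bounded. Hence $\xi(y,s)=(b/\omega)\,\Xi(\sqrt\omega\,s)$ and its derivatives in $(y,s)$ up to order two are $\tilde O(1)$. Moreover
$$-\xi_{ss}+2\omega s\,\xi_s=b(c_0-\phi).$$
Put
$$B=(1+\eta)A/c_0,\qquad\Theta=\log B+B\xi,\qquad\Psi=\psi\exp\Theta=B\phi\,(1+\tilde O(h+B)).$$
By (14),
$$\frac{\mathcal L[\Psi]}\Psi=-h^2\big(\Delta\Theta+|\nabla\Theta|^2+2\nabla\Theta\cdot\nabla\log\psi\big)+b_\varepsilon(\Psi-f)+\tilde O(h^2).$$
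In the first term on the right, the $s$-derivatives contribute $bB(c_0-\phi)+\tilde O(hB+B^2)$. By (16), the tangential derivatives contribute at most $Ch^2/R^2=C\eta^4h$ in absolute value. Since $c_0B-f\ge\eta A\ge\eta^2h$, we obtain
$$\mathcal L[\Psi]/\Psi\ge b_\varepsilon(c_0B-f)-o(A)-C\eta^4h\ge c\eta^2h,$$
provided $\eta$ is small and then $h$ is small.

Let $\bar u=\Psi+h^3$. Then
$$\mathcal L[\bar u]\ge\mathcal L[\Psi]+b_\varepsilon(V/h^2-\mu_\varepsilon)h^3.$$
The last term is negative only where $|s|\le C$. There it is at least $-Ch^3$, while $\mathcal L[\Psi]\ge c\eta^3h^2$. So $\mathcal L[\bar u]\ge0$ in $T$.

On the ball of radius $hL/2$ about a point of $\partial T$, we have $\Delta u\ge(cL/h)^2u$ and $u\le C$. Comparison with a sum of hyperbolic cosines gives $u\le C\exp(-cL^2)\le h^3$ at the centre. So $u\le\bar u$ on $\partial T$.

If $u/\bar u$ had an interior maximum greater than $1$, then $\Delta u/u\le\Delta\bar u/\bar u$ at that point. This would give
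$$0=\mathcal L[u]/u\ge\mathcal L[\bar u]/\bar u+b_\varepsilon(u-\bar u)>0.$$
Hence $u\le\bar u$ in $T$.

**Step 5: conclusion.** By (15) and (16),
$$\iint(u-u_0)_+\le\iint|\bar u-u_0|\le C\eta h+o(h).$$
Since $\eta$ is arbitrary, $\iint(u-u_0)_+=o(h)$. Then (15) gives $\iint(u_0-u)_+\phi^2=o(h)$, which controls $(u_0-u)_+$ on each fixed strip $|s|\le s_0$. Outside the strip, $(u_0-u)_+\le u_0$ has integral at most $Ch\exp(-cs_0^2)$. This proves (13).

By (10), the mass of $I$ in $\{hL\le|t|\le t_0\}$ is $O(L^{-2})$. So (13) gives (3) with $\mu_\varepsilon$ in place of $\hat\mu_\varepsilon$. Integrating in $t$ and using Theorem 2(b), we get
$$h^{-1}\int_{\Sigma'}\sqrt{3\pi/\omega}\,(\mu_\varepsilon-e)_+\,dy\to M'.$$
The difference $(\mu_\varepsilon-e)_+-(\hat\mu_\varepsilon-e)_+$ has one sign, so its $L^1$ norm is $o(h)$. This proves (3).

For (i) and (ii) we may assume $M'>0$. Then $\delta=\hat\mu_\varepsilon-e_*$ is positive and tends to $0$. On $E$ we have $\omega=\beta e_*/\kappa$.

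In case (i), $\delta^{-1}(\hat\mu_\varepsilon-e)_+\to\mathbf 1_E$ boundedly, which gives the claim. In case (ii), integrate $(\hat\mu_\varepsilon-e)_+$ over the normal fibres of a component of $E$ of codimension $j$ in $\Sigma'$. The result is $(C_j+o(1))\,\delta^{1+j/2}(\det\nabla_\perp^2e)^{-1/2}$ with $C_j>0$. The components with smallest $j$ dominate, which gives the claim. ∎

## 6. Proof of Theorem 4

**Existence and convergence.** By truncation, $\mathcal X$ contains a bounded $\varphi\neq0$. Using it in (5) gives $I\le\lambda_\varepsilon\le C$. Testing (4) with $I$ gives
$$\int|\nabla I|^2\le\int b_\varepsilon(\lambda_\varepsilon-I)I^2.$$
So along a subsequence $\lambda_\varepsilon\to\hat\lambda$, and $I\to\hat I$ weakly in $H^1$ and almost everywhere. Then $\int\hat I=M$, and $\hat I\in\mathcal X$ by (6). Passing to the limit in (5) gives $Q\ge0$ on $\mathcal X$. Therefore
$$\limsup\int|\nabla I|^2\le\int b(\hat\lambda-\hat I)\hat I^2\le\int|\nabla\hat I|^2 .$$
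Hence the convergence is strong, and $Q(\hat I)=0$.

**Uniqueness.** Let $(\lambda_1,I_1)$ and $(\lambda_2,I_2)$ be two such pairs, with forms $Q_1,Q_2$ and $\lambda_1\le\lambda_2$. Then
$$
\begin{aligned}
0&\le Q_1(\min\{I_1,I_2\})+Q_2(\max\{I_1,I_2\})-Q_1(I_1)-Q_2(I_2)\\
&=-\int_{\{I_1>I_2\}}b\,(I_1^2-I_2^2)(I_1-I_2+\lambda_2-\lambda_1).
\end{aligned}
$$
So $I_1\le I_2$. The masses are equal, so $I_1=I_2$, and then $\lambda_1=\lambda_2$. It follows that the whole family converges.

**Several domains.** Here $\mathcal X=\bigoplus_jH_0^1(O_j)$. Since $\hat I$ minimizes $Q$, it solves $-\Delta\hat I=b(\hat\lambda-\hat I)\hat I$ in each $O_j$, and is either positive or zero there. If it is zero, $Q\ge0$ gives $\hat\lambda\le\Lambda_j$. If it is positive, testing the equation with $\hat I$ gives $\hat\lambda>\Lambda_j$.

Applying $Q\ge0$ to the first eigenfunctions gives $\hat\lambda\le\min_j\Lambda_j+CM$. Also $\hat I\le\hat\lambda$ gives $\hat\lambda\ge M/|\Omega|$. These bounds yield the assertions for small and large $M$. ∎

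## 7. Proof of Theorem 5

Choose $R_1>0$ small, and put $R_{i+1}=R_i^4$ and $t_i=\exp(-1/R_i)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Near $x_j$, for $j=0,1$, set
$$V(x)=\sum_{i\equiv j\ (\mathrm{mod}\ 2)}t_i\,\chi(|x-x_j|/R_i).$$
The series converges in every $C^k$ and vanishes only at $x_j$. Extend $V$ smoothly and positively to the rest of $\bar\Omega$. Fix $0<\rho_0<N/|\Omega|$, and take $\beta=1$ and $\gamma=(\rho_0+V/d_S)^q$.

Fix $j$, and let $\varepsilon=t_{i+2}$ with $i\equiv j \pmod 2$ and $i\to\infty$. Then $V\le2\varepsilon$ on $B_{R_i}(x_j)$. Using $\varphi=(1-|x-x_j|/R_i)_+$ in (5) gives $\lambda_\varepsilon\le CR_i^{-n-2}$.

Near the other point $x_{1-j}$, we have $V\ge t_{i+1}$ outside $B_{2R_{i+1}}(x_{1-j})$. By $I\le\lambda_\varepsilon$ and (6), the mass of $I$ in a fixed neighbourhood of $x_{1-j}$ is at most
$$CR_i^{-n-2}\big(R_{i+1}^n+t_{i+2}/t_{i+1}\big)\to0 .$$
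By (6), every cluster point of $I$ is supported in $\{x_0,x_1\}$. Hence $I\rightharpoonup M\delta_{x_j}$ along this sequence. ∎
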